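\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newcommand{\vk}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\oo}{\mathbf 0}
\newcommand{\md}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\theoremstyle{remark}
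\newtheorem{rmk}{Remark}[section]
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Exact Rate of Convergence for Walsh Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Walsh diffusion follows a one-dimensional diffusion on each ray, and changes
rays at the origin according to a spinning measure. We find the exact exponential
rate of its convergence to equilibrium, for an arbitrary spinning measure and
measurable coefficients which depend on the ray. Outside a null set of rays, the
process is $V$-uniformly ergodic at this very rate, with an absolute constant. We
also show that every Lyapunov function with a single exceptional point gives
convergence at its own drift rate, with explicit constants. This removes the
domination, regularity, monotonicity and ergodicity hypotheses from a theorem of
Ichiba and Sarantsev.
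\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal description of the problem}
Think of $\BR^d$ as a union of rays indexed by the points $\theta$ of the unit
sphere $\mathbb S$. Away from the origin, a Walsh diffusion $X$ keeps its
direction, and its radius $r$ evolves with the generator
\[
\CL f(r,\theta)=g(r,\theta)f'(r,\theta)+\tfrac12\si^2(r,\theta)f''(r,\theta).
\]
A probability measure $\mu$ on $\mathbb S$, the {\it spinning measure},
distributes the local time at the origin among the rays. Let $P^t$ be the
transition kernel of $X$, and $\pi$ its stationary distribution. We ask for the
largest $\vk$ such that, for some function $V\ge1$ and some constant $K$,
\begin{equation}\label{eq:goal}
\norm{P^t(x,\cdot)-\pi}_V\le K\,V(x)\,e^{-\vk t}\quad\text{for all }x\text{ and }t.
\end{equation}

Ichiba and Sarantsev \cite[Theorem 6.3]{IS} gave a lower estimate for this $\vk$.
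They assume that $\si=\bar\si(r)$ does not depend on $\theta$, that
$g\le\bar g(r)$, and that the coefficients are locally Lipschitz. They take a
nondecreasing radial function $V$ with $\bar gV'+\frac12\bar\si^2V''\le-kV$, and
obtain \eqref{eq:goal} with $\vk=k$, provided that $X$ is ergodic and $V$ is
$\pi$-integrable. Their proof compares $\norm X$ pathwise with a reflected
diffusion. Such a comparison is not available when $\si$ depends on the ray. Even
when it is available, the resulting rate need not be optimal.

\subsection{Historical review}
Walsh Brownian motion goes back to \cite{Walsh,BPY}. The general theory of Walsh
diffusions is developed in \cite{IKPY,KY}, and their symmetry is studied in
\cite{CF,IS}. The coupling in \cite{IS} descends from the work \cite{LMT,Sar} on
stochastically ordered processes.

The observation that reversibility can replace stochastic ordering is due to
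Baxendale \cite{Bax}. For a reversible chain with nonnegative spectrum and an
atom, he obtains \eqref{eq:goal} at every rate below the drift rate, with a
constant which blows up at the endpoint. Jerison \cite{Jer} reaches the drift rate
itself, with a prefactor which grows polynomially in time. Relations between the
$L^2$ spectral gap and weighted norms are studied in \cite{RR,KM,GL}. A spectral
gap gives weighted estimates by the Cauchy--Schwarz inequality, but their
dependence on $x$ is not controlled by the weight, as \eqref{eq:goal} requires.
The gap is compared with the Dirichlet eigenvalues on the two sides of a point in
\cite{LLS} for diffusions on the line; see \cite{Mic} for processes on trees.

\subsection{Overview of the paper}
Section 2 contains the background. In section 3 we derive a renewal formula for
$P^t$. The results are in the next three sections.

In section 4 we prove that the inequality $\CL V\le-kV$ away from one point
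implies, by itself, \eqref{eq:goal} with $\vk=k$ and an explicit $K$. Both
coefficients and $V$ may depend on $\theta$, and there is no polynomial
prefactor. We also bound the total variation distance by the tail of one hitting
time; this bound can be an equality for all $t$.

In section 5 we compute the exact rate $\vk_*$, extending the arguments of
\cite{LLS} from two rays to an arbitrary spinning measure. We show that the
Lyapunov functions of section 4 give every rate below $\vk_*$. They need not give
$\vk_*$ itself.

Section 6 closes this gap and contains our main result: outside a $\mu$-null set
of rays, \eqref{eq:goal} holds with $\vk=\vk_*$ and an {\it absolute} constant
$K$. An example shows that the null set cannot be avoided. The Appendix contains a
maximal inequality used in the proof.

\section{Background and Definitions}

\subsection{Notation}
The origin is denoted by $\oo$, and other points by $x=r\theta=(r,\theta)$. Primes
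are derivatives in $r$. In the {\it tree topology}, the distance between two points
on different rays is measured through the origin. We write $(\nu,f)$ for the
integral of $f$ with respect to a signed measure $\nu$, and put
$\norm\nu_V:=(|\nu|,V)$ for $V\ge0$. The case $V\equiv1$ gives $\norm\nu_{\TV}$, so
mutually singular probability measures are at distance $2$. The norm and inner
product of $L^2(\pi)$ are $\norm\cdot_2$ and $\ip{\cdot,\cdot}$. The symbol $*$
stands for convolution in time over $[0,t]$.

\subsection{Walsh diffusions}
Fix a Borel set $\Theta\subseteq\mathbb S$ with $\mu(\Theta)=1$ and a Borel function
$\ell:\Theta\to(0,\infty]$ with $\inf\ell>0$. The state space is
\[
\CI:=\{r\theta\mid\theta\in\Theta,\ 0<r<\ell(\theta)\}\cup\{\oo\}.
\]
The coefficients $g:\CI\to\BR$ and $\si:\CI\to(0,\infty)$ are Borel. The following
two assumptions are in force throughout. They hold under the standing assumptions
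of \cite{IS}.

\begin{asmp}\label{as:1}
The functions $g$, $\si$, $1/\si$ are bounded on some ball around $\oo$, and on
each segment $\{r\theta\mid0<r\le R\}$ with $R<\ell(\theta)$.
\end{asmp}

\begin{asmp}\label{as:2}
The Walsh diffusion $X$ associated with $(g,\si,\mu)$ does not explode, whatever
its starting point in $\CI$.
\end{asmp}

By \cite{KY}, $X$ is a strong Markov process with paths continuous in the tree
topology, and it obeys the following It\^o formula. Let $\CD$ be the class of Borel
functions $f$ such that each $f(\cdot,\theta)$ has a locally absolutely continuous
derivative on $[0,\ell(\theta))$, and $f',f''$ are bounded on a ball around $\oo$.
If $\Lambda$ is the local time of $\norm X$ at zero and $f\in\CD$, then
\begin{equation}\label{eq:ito}
f(X(t))-\int_0^t\CL f(X(u))\,\md u-\partial f\cdot\Lambda(t),\qquad
\partial f:=\int_\Theta f'(0+,\theta)\,\mu(\md\theta),
\end{equation}
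is a local martingale. We write $\tau_z:=\inf\{t\ge0\mid X(t)=z\}$.

\subsection{Facts from one-dimensional theory}
The scale function and the speed measure are
\[
s(r,\theta):=\int_0^r\exp\Big(-\int_0^u\frac{2g}{\si^2}(v,\theta)\,\md v\Big)\md u,
\qquad m_\theta(\md r):=\frac{2\,\md r}{\si^2(r,\theta)s'(r,\theta)}.
\]
With $Df:=f'/s'$, we have $\CL f=\md(Df)/\md m_\theta$. A ray is {\it recurrent} if
$s(\ell(\theta),\theta)=\infty$. This holds if and only if the process started on
this ray a.s.\ reaches a given lower level. On a recurrent ray, we have the
following facts.

\smallskip\noindent
(F1) \cite[Chapter II]{BS} The process killed at $\oo$ has a symmetric transition
density with respect to $m_\theta$. Its $\alpha$-resolvent density is
$\phi(r\wedge r')\psi(r\vee r')$. Here $\phi$ and $\psi$ solve $\CL f=\alpha f$,
with $\phi(0)=0$, $\phi'(0)=1$ and $\psi(r)=\BE_{r\theta}e^{-\alpha\tau_\oo}$.

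\smallskip\noindent
(F2) \cite{LLS} Let $V_k(x):=\BE_xe^{k\tau_\oo}$. The number
$\la(\theta):=\sup\{k\ge0\mid V_k(r,\theta)<\infty\}$ does not depend on $r$, and
\[
\frac1{4B(\theta)}\le\la(\theta)\le\frac1{B(\theta)},\qquad
B(\theta):=\sup_rs(r,\theta)\,m_\theta\big((r,\ell(\theta))\big).
\]
If $m_\theta$ is finite, then $\la(\theta)$ is the bottom of the spectrum of the
killed operator $-\CL$ in $L^2(m_\theta)$. Kac's formula reads
$V_k(r,\theta)=1+k\int s(r\wedge r',\theta)V_k(r',\theta)\,m_\theta(\md r')$.

\smallskip\noindent
(F3) \cite{Yam} Under $\BP_{r\theta}$, the time $\tau_\oo$ has a density. It is
distributed as $T_1+T_2$, where $T_1$ is a convergent sum of independent exponential
variables, and $T_2$ is an independent mixture of exponential variables.

\begin{defn}
Let $m(\md r,\md\theta):=m_\theta(\md r)\mu(\md\theta)$ and $m(\{\oo\}):=0$. We call
$X$ {\it positive recurrent} if all rays are recurrent and $m(\CI)<\infty$. In this
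case we put
\[
\pi:=m/m(\CI),\qquad\la_1:=\inf_{\theta\in\Theta}\la(\theta).
\]
\end{defn}

\begin{defn}
An {\it anchor} is either the point $z=\oo$, or a point $z=r_0\theta_0\in\CI$ with
$\mu(\{\theta_0\})>0$. Given an anchor, we write
\[
\tau:=\tau_z,\qquad Q^tf(x):=\BE_x[f(X(t));\,\tau>t],\qquad
\psi_\alpha(x):=\BE_xe^{-\alpha\tau}.
\]
The resolvents of $P^t$ and $Q^t$ are denoted by $R_\alpha$ and $G_\alpha$.
\end{defn}

\section{Symmetry and a Renewal Formula}

In this section, $X$ is positive recurrent and $z$ is an anchor.

\subsection{The resolvent}
Formulas of the following kind are known; see \cite{CF}, \cite[Section 3]{IS} and
\cite{Tou}. We include a proof which covers our assumptions and every starting
point.

\begin{lemma}\label{lem:res}
We have $\BP_x(\tau<\infty)=1$ for all $x$. Both $P^t$ and $Q^t$ are strongly
continuous semigroups of self-adjoint contractions of $L^2(\pi)$. For $\alpha>0$
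and bounded Borel $f$,
\begin{equation}\label{eq:res}
R_\alpha f(x)=G_\alpha f(x)+\psi_\alpha(x)\,
\frac{\ip{\psi_\alpha,f}}{\alpha(\pi,\psi_\alpha)},\qquad x\in\CI.
\end{equation}
Moreover, $\CL\psi_\alpha=\alpha\psi_\alpha$ away from $z$, and
$\partial\psi_\alpha=0$ if $z\ne\oo$. Finally, $\alpha(\pi,\psi_\alpha)\to\infty$ as
$\alpha\to\infty$.
\end{lemma}

\begin{proof}
{\it Case 1: $z=\oo$.} The right-hand side $F$ of \eqref{eq:res} is bounded, and
solves $\CL F=\alpha F-f$ on each ray by (F1). Since $F$ and $\CL F$ are bounded,
Assumption \ref{as:1} and the mean value theorem show that $F\in\CD$. By (F1),
$(G_\alpha f)'(0+,\theta)=\int f\psi_\alpha\,\md m_\theta$. Since
$\psi_\alpha=1-\alpha G_\alpha1$, we get
$\psi_\alpha'(0+,\theta)=-\alpha\int\psi_\alpha\,\md m_\theta$. Hence $\partial F=0$,
and \eqref{eq:ito} gives $F=R_\alpha f$. In particular, $R_\alpha$ is
$\pi$-symmetric. By uniqueness of Laplace transforms, applied to bounded continuous
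functions, so is $P^t$. Thus $\pi$ is stationary.

\step{Case 2: $z\ne\oo$.} Let $f_0$ be the indicator of the part of the ray beyond
$z$. By Case 1, $R_\alpha f_0(\oo)>0$, so $z$ is reached from $\oo$ with positive
probability. The origin is visited at arbitrarily late times, so $\tau<\infty$
a.s. On the component of $\CI\setminus\{z\}$ containing $\oo$, we have
$\psi_\alpha=R_\alpha f_0/R_\alpha f_0(z)$. This gives $\partial\psi_\alpha=0$ and
the differential equation there; beyond $z$ the equation follows from (F1).

The stationary process is reversible, and the event that a path avoids $z$ on
$[0,t]$ is invariant under time reversal. So $Q^t$ is symmetric, and
$\alpha(\pi,G_\alpha f)=\ip{1-\psi_\alpha,f}$. Integrating the identity
$R_\alpha f=G_\alpha f+\psi_\alpha R_\alpha f(z)$ with respect to $\pi$ determines
$R_\alpha f(z)$ and proves \eqref{eq:res}.

\smallskip
In both cases, strong continuity follows from continuity of paths and
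$\pi(\{z\})=0$. Let $r_0=\norm z$. On any ray through $z$ and for $r>r_0$, the
function $\psi_\alpha$ is a bounded convex function of the scale. Therefore
\[
\alpha\int_{r_0}^{\ell(\theta)}\psi_\alpha\,\md m_\theta=-D\psi_\alpha(r_0+,\theta)
\ge\frac{1-\psi_\alpha(r,\theta)}{s(r,\theta)-s(r_0,\theta)}.
\]
Letting $\alpha\to\infty$ and then $r\downarrow r_0$, we see that the left-hand side
tends to infinity. Fatou's lemma gives the last claim.
\end{proof}

\subsection{The process started from an anchor}
For $k>0$, consider the condition
\begin{equation}\label{eq:Hk}
\norm{Q^tf}_2\le e^{-kt}\norm f_2,\qquad t\ge0,\ f\in L^2(\pi).
\end{equation}
If $z=\oo$, then $Q^t$ acts on each ray separately, so \eqref{eq:Hk} holds for
$k\le\la_1$ by (F2). For $t>0$, let $n_t:=-\frac{\md}{\md t}Q^t1\in L^2(\pi)$. Then
\[
n_t\ge0,\qquad n_{t+u}=Q^un_t,\qquad\int_t^\infty n_u\,\md u=Q^t1,\qquad
\int_0^\infty e^{-\alpha t}n_t\,\md t=\psi_\alpha.
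\]
Under \eqref{eq:Hk}, the spectral theorem gives a probability measure $\nu$ on
$[0,\infty)$ such that $\ip{1,Q^t1}=\int e^{-(k+\xi)t}\nu(\md\xi)$. This is the
classical complete monotonicity of stationary hitting times \cite{Kei}. Put
\begin{equation}\label{eq:Phi}
\Phi(\zeta):=\int\frac{k+\xi}{\zeta+\xi}\,\nu(\md\xi),\qquad
\Gamma:=\Phi(0+)=\BE_\pi e^{k\tau}\in(1,\infty].
\end{equation}
Note that $\Phi(k+\alpha)=(\pi,\psi_\alpha)$ and $\Phi(k)=1$.

\begin{lemma}\label{lem:ren}
Under \eqref{eq:Hk}, there exist a function $w\ge0$ with
$\int_0^\infty e^{kt}w(t)\,\md t=(1-1/\Gamma)/k$ and probability measures
$(\eta_t)_{t>0}$ such that, for all $t>0$,
\begin{gather}
P^t(z,\cdot)-\pi=\big[(w*n)_t-Q^t1\big]\,\pi,\label{eq:dec}\\
P^t(z,\cdot)=e^{-kt}\eta_t+\int_0^tke^{-ku}\eta_u\,\md u,\qquad
\pi=\int_0^\infty ke^{-ku}\eta_u\,\md u.\label{eq:eta}
\end{gather}
In particular, $\norm{P^t(z,\cdot)-\pi}_{\TV}\le2e^{-kt}$.
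\end{lemma}

\begin{proof}
A {\it Stieltjes function} has the form
$c+\int_{[0,\infty)}(\zeta+\xi)^{-1}\rho(\md\xi)$ with $c\ge0$ and $\rho\ge0$. Since
$\Phi$ is a nonzero Stieltjes function, so is $1/(\zeta\Phi(\zeta))$; see
\cite[Theorems 6.2, 7.3]{SSV}. Its constant term vanishes by the last claim of Lemma
\ref{lem:res}. Thus
\[
\frac1{\zeta\Phi(\zeta)}=\int\frac{\rho(\md\xi)}{\zeta+\xi},\qquad
\int\frac{\rho(\md\xi)}{k+\xi}=\frac1k,\qquad\rho(\{0\})=\frac1\Gamma.
\]
Let $v(t):=\int e^{-(k+\xi)t}\rho(\md\xi)$ and $p(t):=v(t)+k\int_0^tv(u)\,\md u$.
Their Laplace transforms are $1/[(k+\alpha)(\pi,\psi_\alpha)]$ and
$1/[\alpha(\pi,\psi_\alpha)]$. By \eqref{eq:res}, the functions $P^tf(z)$ and
$\ip{(p*n)_t,f}$ have the same Laplace transform. For bounded continuous $f$, both
are continuous in $t>0$. Hence $P^t(z,\cdot)=(p*n)_t\,\pi$. This is \eqref{eq:dec}
with
\[
w(t):=p(t)-1=\int\frac\xi{k+\xi}\,e^{-(k+\xi)t}\rho(\md\xi),\qquad
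\int_0^\infty e^{kt}w(t)\,\md t=\int_{(0,\infty)}\frac{\rho(\md\xi)}{k+\xi}
=\frac{1-1/\Gamma}k.
\]
Next, $(\pi,(v*n)_t)$ has Laplace transform $1/(k+\alpha)$. So
$\eta_t:=e^{kt}(v*n)_t\,\pi$ is a probability measure. Now \eqref{eq:eta} follows
from the definition of $p$ and from $k\int_0^\infty v(u)\,\md u=1$.
\end{proof}

\section{Lyapunov Functions and Explicit Estimates}

\subsection{Main results}

\begin{defn}
A function $V:\CI\to[1,\infty)$ is a {\it Lyapunov function with anchor $z$ and rate
$k>0$} if $\CL V\le-kV$ a.e.\ on each ray, and one of the following holds.

\smallskip\noindent
(a) $z=\oo$ and $V\in\CD$. Then we put $b:=\partial V$.

\smallskip\noindent
(b) $z=r_0\theta_0\ne\oo$, the function $V$ is as in the definition of $\CD$ except
for a finite jump of $V'$ at $z$, and $\partial V\le0$. Then we put
$b:=\mu(\{\theta_0\})\,(DV(z+)-DV(z-))$.
\end{defn}

The function $V$ of \cite[Theorem 6.3]{IS} is a Lyapunov function with anchor $\oo$
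and $b=V'(0)$.

\begin{thm}\label{thm:lyap}
Let $V$ be a Lyapunov function with anchor $z$ and rate $k$. Then $X$ is positive
recurrent, \eqref{eq:Hk} holds, and $(\pi,V)\le\beta:=b/(k\,m(\CI))$. For all
$x\in\CI$ and $t\ge0$,
\begin{equation}\label{eq:lyap}
\norm{P^t(x,\cdot)-\pi}_{\TV}\le2V(x)e^{-kt},\qquad
\norm{P^t(x,\cdot)-\pi}_V\le2\beta\,V(x)e^{-kt}.
\end{equation}
\end{thm}

The next estimate needs only the tail of a hitting time. It remains useful when the
exponential moment of order $k$ is infinite.

\begin{thm}\label{thm:tail}
If $X$ is positive recurrent and $0<k\le\la_1$, then for all $x\in\CI$ and $t\ge0$,
\begin{equation}\label{eq:tail}
\norm{P^t(x,\cdot)-\pi}_{\TV}\le2\max_{0\le u\le t}e^{-k(t-u)}\,\BP_x(\tau_\oo\ge u).
\end{equation}
\end{thm}

For comparison, a ray with $\mu(\{\theta\})=0$ is $\pi$-null, and so
\begin{equation}\label{eq:null}
\norm{P^t(r\theta,\cdot)-\pi}_{\TV}\ge2\,\BP_{r\theta}(\tau_\oo>t)
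\quad\text{if }\mu(\{\theta\})=0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:lyap}}
{\it Step 1: Positive recurrence.} By \eqref{eq:ito}, the process
$e^{k(t\wedge\tau)}V(X(t\wedge\tau))$ is a positive supermartingale. Thus
\begin{equation}\label{eq:super}
e^{kt}Q^tV(x)+V(z)\,\BE_x[e^{k\tau};\tau\le t]\le V(x).
\end{equation}
It follows that $\tau<\infty$ a.s., that all rays are recurrent, and that
$V\ge V(z)$. Dividing $V$ by $V(z)$ only strengthens the claims, so we assume
$V(z)=1$.

Call the components of $\CI\setminus\{\oo,z\}$ {\it edges}. All of them, except the
segment between $\oo$ and $z$, are called {\it outer}. Suppose that
$\md J/\md m_\theta\le-f\le0$ on each edge, and $J\ge0$ on the outer edges.
Integrating along the edges and then in $\theta$, we get
\begin{equation}\label{eq:flux}
(m,f)\le\int J(0+,\theta)\,\mu(\md\theta)+\mu(\{\theta_0\})\big(J(z+)-J(z-)\big),
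\end{equation}
where the last term is absent if $z=\oo$. On an outer edge, $V$ is a positive concave
function of the scale, which ranges over a half-line. So $DV\ge0$ there. Taking
$J=DV$ and $f=kV$, we obtain $k(m,V)\le b$. Hence $m(\CI)<\infty$ and
\begin{equation}\label{eq:Gam}
\BE_\pi e^{k\tau}\le(\pi,V)\le\beta.
\end{equation}

\step{Step 2: The killed semigroup.} By the Cauchy--Schwarz inequality and
\eqref{eq:super}, we have $(Q^tf)^2\le e^{-kt}V\,Q^t(f^2/V)$. Integrate this, and use
the symmetry of $Q^t$ and \eqref{eq:super} once more. The result is \eqref{eq:Hk}.
So Lemma \ref{lem:ren} applies.

\step{Step 3: Excursions from the anchor.} Let $U:=V-1\ge0$ and
$q(t):=\ip{n_t,U}$. Since $e^{kt}Q^t1+\BE_x[e^{k\tau};\tau\le t]\ge1$, inequality
\eqref{eq:super} gives $Q^tU\le e^{-kt}U$. Therefore
\[
q(t+u)=\ip{n_t,Q^uU}\le e^{-ku}q(t).
\]
In particular, $q(0+)$ exists in $[0,\infty]$. Apply \eqref{eq:flux} to
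$J=\psi_\alpha DU-UD\psi_\alpha$. This function is nonnegative on the outer edges,
and
\[
\md J/\md m_\theta=\psi_\alpha\CL V-\alpha U\psi_\alpha\le-\alpha U\psi_\alpha.
\]
At $z$ we have $J=DV$. If $z\ne\oo$, the integral in \eqref{eq:flux} equals
$\psi_\alpha(\oo)\,\partial V\le0$, by Lemma \ref{lem:res}. In both cases
$\alpha(m,U\psi_\alpha)\le b$. Consequently,
\begin{equation}\label{eq:q}
e^{kt}q(t)\le q(0+)=\lim_{\alpha\to\infty}\alpha\int_0^\infty e^{-\alpha u}q(u)\,\md u
=\lim_{\alpha\to\infty}\alpha(\pi,U\psi_\alpha)\le k\beta.
\end{equation}

\step{Step 4: Start from the anchor.} The measure \eqref{eq:dec} has total mass zero,
so $(\pi,(w*n)_t)=(\pi,Q^t1)\le e^{-kt}$. By \eqref{eq:q}, Lemma \ref{lem:ren} and
\eqref{eq:Gam},
\[
\ip{(w*n)_t,V}\le e^{-kt}+(w*q)(t)\le e^{-kt}\big(1+\beta-\beta/\Gamma\big)
\le\beta e^{-kt}.
\]
Also $\ip{Q^t1,V}=(\pi,Q^tV)\le\beta e^{-kt}$. Hence
$\norm{P^t(z,\cdot)-\pi}_V\le2\beta e^{-kt}$. This is true for $t=0$ as well, since
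$1+(\pi,V)\le2\beta$.

\step{Step 5: General starting point.} By the strong Markov property,
\[
P^t(x,\cdot)-\pi=Q^t(x,\cdot)-\BP_x(\tau>t)\,\pi
+\BE_x\big[P^{t-\tau}(z,\cdot)-\pi;\ \tau\le t\big].
\]
The $V$-norm of the right-hand side is at most
\[
(1+\beta)\,Q^tV(x)+2\beta e^{-kt}\,\BE_x[e^{k\tau};\tau\le t]\le2\beta V(x)e^{-kt},
\]
by \eqref{eq:super}. The same computation, with the last claim of Lemma
\ref{lem:ren} in place of Step 4, gives the bound in total variation. \qed

\subsection{Proof of Theorem \ref{thm:tail}}
Take $z=\oo$. The case $x=\oo$ is in Lemma \ref{lem:ren}, so let $x\ne\oo$. By
continuity in $k$, we may assume $k<\la_1$. Let $f$ be the density of $\tau$,
extended by zero to negative times, and put
\[
A(t):=e^{kt}\,\BP_x(\tau>t)=\int_0^\infty e^{-ku}\,e^{k(t+u)}f(t+u)\,\md u,
\qquad t\in\BR.
\]
Since $\BE_xe^{k\tau}<\infty$, all the exponential rates in (F3) exceed $k$. So
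$e^{kt}f(t)$ is proportional to the density of a sum $T_1'+T_2'$ of the same form,
with all rates lowered by $k$. Thus $A$ is proportional to the density of
$(T_1'-E)+T_2'$, where $E$ is an independent exponential variable with rate $k$. The
first summand has a log-concave density, and the second is unimodal. By Ibragimov's
theorem \cite{Ibr}, the sum of two such independent variables is unimodal. So $A$
first increases and then decreases, and $A(-\infty)=0$.

The strong Markov property and \eqref{eq:eta} give
\begin{align*}
P^t(x,\cdot)-\pi&=Q^t(x,\cdot)+\int_0^\infty e^{-ku}
\big[f(t-u)-k\,\BP_x(\tau>t-u)\big]\eta_u\,\md u\\
&=Q^t(x,\cdot)-e^{-kt}\int_0^\infty A'(t-u)\,\eta_u\,\md u.
\end{align*}
Its total variation norm is at most $e^{-kt}\big(A(t)+\int_{-\infty}^t|A'|\big)$. By
unimodality, this equals $2e^{-kt}\max_{[0,t]}A$. \qed

\subsection{Examples}

\begin{exm}
The factor $2$ cannot be lowered in either part of \eqref{eq:lyap}, for any $t$. Let
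$\ell\equiv\infty$ and $g\equiv-1$, and let $\si$ be a small constant. Then $V=e^r$
has rate $k=1-\si^2/2$, and $\beta=1/k$. Fix $r>t$ and let $\si\to0$. The total
variation distance tends to $2$, and both right-hand sides tend to $2e^{r-t}$. Now
let $r\downarrow t$.
\end{exm}

\begin{exm}\label{ex:OU}
Let $\ell\equiv\infty$, $g=-r$, $\si\equiv1$. Then
$\BP_{r\theta}(\tau_\oo>t)=\operatorname{erf}\big(r/\sqrt{e^{2t}-1}\big)$. So
$\la_1=1$ and $\BE_{r\theta}e^{\tau_\oo}=\infty$. For $k=1$,
\[
A(t)=A(\infty)\big[1+(\tfrac12-\tfrac13r^2)e^{-2t}+O(e^{-4t})\big],\qquad t\to\infty.
\]
As a limit of unimodal functions, $A$ cannot increase after it has decreased. If
$r^2>3/2$, it approaches its limit from below, so it is nondecreasing. If in addition
$\mu$ has no atoms, then \eqref{eq:null} shows that \eqref{eq:tail} is an equality
for all $t$.
\end{exm}

\begin{rmk}
In the arXiv version of \cite{IS}, Theorem 6.3(a) bounds
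$\norm{P^t(x_1,\cdot)-P^t(x_2,\cdot)}_V$ by $(V(x_1)+V(x_2))e^{-kt}$. This constant
is too small. For $g\equiv-1$, $\si\equiv1$, $V=e^r$ and $x_1=\oo\ne x_2$, the norm
exceeds $V(x_1)+V(x_2)$ by a term of order $\sqrt t$ as $t\to0$. The coupling in
\cite{IS} gives the constant $2\max_iV(x_i)$, so the rate is not affected.
\end{rmk}

\section{The Exact Rate of Exponential Convergence}

\subsection{Main results}
Let $X$ be positive recurrent. Its {\it exact rate} is
\[
\vk_*:=\sup\Big\{\vk\ge0\ \Big|\
\sup_{t\ge0}e^{\vk t}\norm{P^t(x,\cdot)-\pi}_{\TV}<\infty\ \text{for all }x\in\CI\Big\}.
\]
Clearly, \eqref{eq:goal} cannot hold on $\CI$ with $\vk>\vk_*$. Call a direction
$\theta_1$ {\it slow} if
\[
\mu(\{\theta_1\})>0\quad\text{and}\quad
\la(\theta_1)<\la_2:=\inf_{\theta\in\Theta\setminus\{\theta_1\}}\la(\theta),
\]
where $\inf\varnothing=\infty$. There is at most one such direction. If it exists and
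$0<k<\la_2$, let $y_k$ solve the following problem on the ray $\theta_1$:
\begin{equation}\label{eq:shoot}
\CL y_k=-ky_k,\qquad y_k(0)=1,\qquad
y_k'(0)=-\frac1{\mu(\{\theta_1\})}\int_{\theta\ne\theta_1}V_k'(0+,\theta)\,\mu(\md\theta).
\end{equation}

\begin{thm}\label{thm:rate}
(a) If there is no slow direction, then $\vk_*=\la_1$. In particular, this is so when
$\mu$ has no atoms.

\smallskip\noindent
(b) If $\theta_1$ is slow, then, with $\sup\varnothing=0$,
\[
\vk_*=\sup\{k\in(0,\la_2)\mid y_k\text{ has exactly one zero in }(0,\ell(\theta_1))\}.
\]
(c) For every $k\in(0,\vk_*)$, there exists a Lyapunov function with rate $k$.

\smallskip\noindent
(d) The conditions $\vk_*>0$, $\la_1>0$ and $\sup_\theta B(\theta)<\infty$ are
equivalent.
\end{thm}

\subsection{Proof of Theorem \ref{thm:rate}}
{\it Step 1: The bound $\vk_*\ge\la_1$.} Let $0<k<\la(\theta)$, and let $\eps$ be
smaller than the radius of the ball in Assumption \ref{as:1}. By (F2), we have
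$\CL V_k=-kV_k$, and
\[
0\le DV_k\le k\int V_k\,\md m_\theta\le\frac{k\la(\theta)}{\la(\theta)-k}
\Big(m_\theta((0,\eps])+\frac1{\la(\theta)s(\eps,\theta)}\Big).
\]
The last inequality uses the spectral theorem and $B(\theta)\le1/\la(\theta)$. So
$V_k$, $V_k'$, $V_k''$ are bounded near $\oo$, uniformly over any set of directions
on which $\inf\la(\theta)>k$. In particular, \eqref{eq:shoot} makes sense. For
$k<\la_1$, the function $V_k$ is a Lyapunov function with anchor $\oo$. Theorem
\ref{thm:lyap} gives $\vk_*\ge\la_1$.

\step{Step 2: An upper bound.} First, the spectrum of $-\CL$ on the orthogonal
complement of the constants lies in $[\vk_*,\infty)$; compare \cite{RR}. Indeed, let
$\vk<\vk_*$ and
$C(x):=\sup_{t\in\mathbb N}e^{\vk t}\norm{P^t(x,\cdot)-\pi}_{\TV}$. If $f$ is bounded
and vanishes outside a set $\{C\le N\}$, then
$\ip{f,P^tf}-(\pi,f)^2=O(e^{-\vk t})$ along the integers. So the spectral measure of
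$f-(\pi,f)$ is carried by $[\vk,\infty)$. Such functions $f$ are dense, which proves
the assertion. In particular, $\vk_*<\infty$.

Now let $z$ be an anchor, and let $E_1\ne E_2$ be components of $\CI\setminus\{z\}$.
We claim that
\begin{equation}\label{eq:two}
\int_{E_i}\BE_xe^{k\tau}\,\pi(\md x)=\infty\ \text{ for }i=1,2
\quad\Longrightarrow\quad\vk_*\le k.
\end{equation}
Each space $L^2(E_i)$ is invariant under $Q^t$, and the bottom of the corresponding
spectrum is at most $k$. If $\vk_*>k$, there are $f_i\in L^2(E_i)$ with
$\ip{f_i,G_1f_i}>\norm{f_i}_2^2/(1+\vk_*)$. Some nonzero linear combination $f$ of
them has $(\pi,f)=0$. By \eqref{eq:res},
\[
\ip{f,R_1f}\ge\ip{f,G_1f}>\norm f_2^2/(1+\vk_*).
\]
This contradicts the first assertion.

\step{Step 3: Proof of (a).} Suppose the set $\{\theta\mid\la(\theta)<k\}$ contains a
direction which is not an atom of $\mu$. Then $\vk_*\le k$ by \eqref{eq:null}. If
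this set contains two atoms, then $\vk_*\le k$ by \eqref{eq:two} with $z=\oo$. When
there is no slow direction, one of these cases occurs for every $k>\la_1$. Together
with Step 1, this proves (a), and also (c) in this case. When $\theta_1$ is slow,
one of these cases occurs for every $k>\la_2$, so $\vk_*\le\la_2$.

\step{Step 4: One zero.} Let $\theta_1$ be slow and $0<k<\la_2$. As long as $y_k>0$,
the function $Dy_k$ strictly decreases from a nonpositive value. Since the scale is
unbounded, $y_k$ has a first zero $r_0$. Put $z:=r_0\theta_1$. Let $W:=|y_k|$ on the
ray $\theta_1$, and $W:=V_k$ on the other rays. By \eqref{eq:shoot}, $\partial W=0$.

Suppose $r_0$ is the only zero. Then $W>0$ and $\CL W=-kW$ away from $z$. By
concavity in the scale, $W$ is nondecreasing as one moves away from $z$. Also
$y_k'(r_0)\ne0$. Given $k'\in(0,k)$, take $\gamma\in(k'/k,1)$ and
$V:=(1+W/\eps)^\gamma$. Then $\partial V=0$, and
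\[
\frac{\CL V}V=-k\gamma\,\frac W{\eps+W}
-\frac{\gamma(1-\gamma)}2\,\frac{(\si W')^2}{(\eps+W)^2}.
\]
For small $\delta$, the set $\{W\le\delta\}$ is a short interval around $z$. On it,
the second term is below $-k'$ for all $\eps\le\delta$. Fix such a $\delta$. On
$\{W>\delta\}$, the first term is below $-k'$ when $\eps$ is small. Thus $V$ is a
Lyapunov function with anchor $z$ and rate $k'$. It follows that $\vk_*\ge k$.

\step{Step 5: Two zeros.} Suppose instead that $y_k$ has a second zero $r_1$. Let
$E_1$ be the component of $\CI\setminus\{z\}$ containing $\oo$. On $E_1$ we have
$0<W(x)\le\BE_xe^{k\tau}$, because $W\le1$ between $\oo$ and $z$, and
$\tau_\oo\le\tau$ on the other rays. Assume $\BE_xe^{k\tau}<\infty$ for some
$x\in E_1$. Then the nonnegative local martingale
$e^{k(t\wedge\tau)}W(X(t\wedge\tau))$ is dominated by the uniformly integrable
martingale $\BE_x[e^{k\tau}\mid\mathcal F_t]$. Hence $W(x)=\BE_x[e^{k\tau}W(z)]=0$,
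which is false. So $\BE_xe^{k\tau}=\infty$ on $E_1$.

The same argument works for $x$ between $r_0\theta_1$ and $r_1\theta_1$. There we stop
at the exit time from this interval, which is at most $\tau$, and use that $W$ is
bounded on the interval. By \eqref{eq:two}, $\vk_*\le k$.

Steps 3--5 prove (b). They also show that $y_k$ has exactly one zero for each
$k\in(0,\vk_*)$, so Step 4 completes the proof of (c).

\step{Step 6: Proof of (d).} In view of (F2), Step 1 and (a), we need only show that
$B(\theta_1)<\infty$ when $\theta_1$ is slow and $\vk_*>0$. By Step 4 and
\eqref{eq:super}, the hitting time of some point $r_0\theta_1$ has an exponential
moment. Applying (F2) on $(r_0,\ell(\theta_1))$, we find that
$(s(r,\theta_1)-s(r_0,\theta_1))\,m_{\theta_1}((r,\ell(\theta_1)))$ is bounded for
$r>r_0$. Since $m_{\theta_1}$ is finite, $B(\theta_1)<\infty$. \qed

\subsection{Examples}

\begin{exm}
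Let $\ell\equiv\infty$, $g=-c(\theta)$ and $\si=\si(\theta)$, where $c$ and $\si$ are
positive, bounded, and bounded away from zero. Then $\la=c^2/(2\si^2)$. For
$k>\la(\theta)$, all solutions of $\CL y=-ky$ on the ray $\theta$ oscillate. So for
every $\mu$,
\[
\vk_*=\inf_{\theta\in\Theta}\frac{c^2(\theta)}{2\si^2(\theta)}.
\]
Let $a(\theta)$ be the smaller root of $ca-\si^2a^2/2=\vk_*$. Then
$V:=e^{a(\theta)r}$ is a Lyapunov function with rate $\vk_*$. Since $a\le2\vk_*/c$
and $m_\theta$ has mass $1/c(\theta)$, we have $\beta\le2$. Thus \eqref{eq:goal}
holds with $\vk=\vk_*$ and $K=4$. In particular, the rate found in \cite{IS} for
bang-bang drifts is exact.
\end{exm}

\begin{exm}\label{ex:refl}
Take Example \ref{ex:OU} with a single ray. An anchor at the origin, as in
\cite{IS}, gives only rates below $\la_1=1$. But $y_2=1-2r^2$ has one zero, so
$\vk_*\ge2$. Started from $\oo$, the radius is the modulus of a centered Gaussian
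variable with variance $(1-e^{-2t})/2$. Hence $\vk_*=2$.
\end{exm}

\section{Uniform Ergodicity at the Exact Rate}

\subsection{Main result}
A Lyapunov function with rate $\vk_*$ need not exist. In Example \ref{ex:OU} with at
least two rays, $\vk_*=1$, while for every anchor $\BE_xe^\tau=\infty$ for some $x$.
Nevertheless, the exact rate is attained in \eqref{eq:goal}.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $X$ be a positive
recurrent Walsh diffusion with $\vk_*>0$. Then there exist a Borel set
$\Theta_0\subseteq\Theta$ with $\mu(\Theta_0)=1$, and a finite Borel function $V\ge1$
on $\CI_0:=\{r\theta\in\CI\mid\theta\in\Theta_0\}\cup\{\oo\}$, such that
$(\pi,V^2)\le4$ and
\[
\norm{P^t(x,\cdot)-\pi}_V\le K\,V(x)\,e^{-\vk_*t},\qquad x\in\CI_0,\ t\ge0.
\]
\end{thm}

If every direction in $\Theta$ is an atom, as for a spider or a diffusion on the
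line, then $\CI_0=\CI$. The function $V$ is given by a series rather than a closed
formula, and we do not try to optimize $K$.

\begin{rmk}
In general, a null set of rays must be removed. Let $\Theta=\{\theta_1,\theta_2\}$,
$\mu=\delta_{\theta_1}$, $\ell\equiv\infty$, $\si\equiv1$ and $g(r,\theta_j)=-jr$.
Then $\la_2=2$, and the functions $y_k$ are those of Example \ref{ex:refl}. So
$\vk_*=2$. For $E=\{r\theta_1\mid r>1\}$, we have $\pi(E)-P^t(\oo,E)\ge ce^{-2t}$
with $c>0$. Hence, for $x$ on the ray $\theta_2$,
\[
e^{2t}\big(\pi(E)-P^t(x,E)\big)\ge c\,\BE_x[e^{2\tau_\oo};\tau_\oo\le t]\to\infty.
\]
\end{rmk}

\begin{rmk}
Reversibility alone does not give an absolute constant. Let $p_t$ be the transition
density with respect to $\pi$. By the argument of Step 2 in section 4.2,
\eqref{eq:goal} implies that the kernel $e^{\vk t}|p_t-1|$ has operator norm at most
$K$ in $L^2(\pi)$. For the Ornstein--Uhlenbeck process in $\BR^n$ with gap $\vk=1$
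and standard Gaussian $\pi$, this kernel tends to $|x\cdot y|$. So $K\ge c\sqrt n$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}}
We show that a maximal operator is bounded in $L^2(\pi)$, and then construct $V$ by
the iteration of Rubio de Francia \cite{RdF}. Rescaling time, we assume $\vk_*=1$.
The letter $C$ denotes absolute constants. Suprema of families of functions are
essential suprema, so it suffices to estimate them over countable subfamilies.

\step{Step 1: An optimal anchor.} We claim that \eqref{eq:Hk} holds with $k=1$ for
some anchor $z$. If there is no slow direction, take $z=\oo$. Otherwise, take
$k_j\uparrow1$. By Theorem \ref{thm:lyap} and the proof of Theorem \ref{thm:rate}(c),
condition \eqref{eq:Hk} holds with rate $k_j$ at some anchor $z_j=r_j\theta_1$. In
particular, $\BE_\pi\tau_{z_j}\le1/k_j$. If $r_j\to\ell(\theta_1)$, then
$\tau_{z_j}\to\infty$ a.s.\ by Assumption \ref{as:2}, which is impossible. So along a
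subsequence $z_j$ converges to an anchor $z$, possibly $\oo$. A path which avoids $z$
on $[0,t]$ also avoids $z_j$ for large $j$. By Fatou's lemma,
$\ip{|f|,Q^t|f|}\le e^{-t}\norm f_2^2$. This proves the claim.

Fix this anchor, and write $e^tQ^t=e^{-tH}$, where $H\ge0$ is self-adjoint. For
$0\le f\in L^2(\pi)$, put
\[
\CM f(x):=\sup_{t\ge0}e^t\,\norm{P^t(x,\cdot)-\pi}_f.
\]
In Steps 2--4 we prove that
\begin{equation}\label{eq:M}
\norm{\CM f}_2\le C_0\norm f_2\quad\text{with an absolute constant }C_0.
\end{equation}

\step{Step 2: A contour integral.} For $\zeta\in\mathbb C\setminus(-\infty,0]$, let
$\chi_\zeta:=(H+1)(H+\zeta)^{-1}1$. Then $(\pi,\chi_\zeta)=\Phi(\zeta)$, as in
\eqref{eq:Phi}. For real $\zeta>0$,
\begin{equation}\label{eq:pos}
\chi_\zeta=\int_0^\infty e^{(1-\zeta)t}n_t\,\md t\ge0,
\end{equation}
and $\chi_{1+\alpha}=\psi_\alpha$. The numbers $1/(\zeta+\xi)$, $\xi\ge0$, lie in a
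sector of opening $|\arg\zeta|$. Therefore
\begin{equation}\label{eq:low}
|\Phi(\zeta)|\ge\cos\big(\tfrac12\arg\zeta\big)\,\Phi(|\zeta|)>0.
\end{equation}
Let $\Pi f:=(\pi,f)$. By \eqref{eq:res} and analytic continuation, for
$\zeta\notin(-\infty,1]$ the operator $R_{\zeta-1}-G_{\zeta-1}-\Pi/(\zeta-1)$ has the
kernel
\[
\frac1{\zeta-1}\Big(\frac{\chi_\zeta(x)\chi_\zeta(y)}{\Phi(\zeta)}-1\Big).
\]
Since $\chi_1=1$ and $\Phi(1)=1$, this is a holomorphic function on
$\mathbb C\setminus(-\infty,0]$ with values in $L^2(\pi\otimes\pi)$.

Let $\CC$ be the boundary of $\{|\omega|>1,\ |\arg\omega|<2\pi/3\}$, oriented upward.
We recover $e^t(P^t-Q^t-\Pi)$ by Laplace inversion along $2\CC$. For $t\ge2$ we put
$a:=1/t$ and move the contour to $a\CC$. The term $e^{\zeta t}/(\zeta-1)$ then
integrates to zero, because its pole is to the right of $a\CC$. Put
\[
h_{a,\omega}:=a\chi_{a\omega},\qquad h_a:=h_{a,1},\qquad F(a):=a\Phi(a)=(\pi,h_a).
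\]
We find that $e^t(P^t-Q^t-\Pi)$ has the kernel
\[
\Delta_t(x,y)=\frac1{2\pi\mathrm i}\int_\CC e^\omega\,
\frac{h_{a,\omega}(x)h_{a,\omega}(y)}{(a\omega-1)\,a\Phi(a\omega)}\,\md\omega.
\]
On $\CC$ we have $|a\omega-1|\ge1/2$. By \eqref{eq:low} and \eqref{eq:Phi}, we also
have $|a\Phi(a\omega)|\ge F(a)/(2|\omega|)$. For $t\le2$ we use
$|P^t(x,\cdot)-\pi|\le P^t(x,\cdot)+\pi$. Altogether,
\begin{equation}\label{eq:split}
\CM f\le e^2\Big(\sup_tP^tf+(\pi,f)\Big)+\sup_te^{-tH}f
+\int_\CC|\omega e^\omega|\,T_\omega f\,|\md\omega|,
\end{equation}
where
\[
T_\omega f:=\sup_{0<a\le1}\frac{|h_{a,\omega}|\,\ip{|h_{a,\omega}|,f}}{F(a)}.
\]
Lemma \ref{lem:max} in the Appendix bounds the two suprema over $t$. By Minkowski's
inequality, \eqref{eq:M} will follow from $\norm{T_\omega f}_2\le C\norm f_2$ for
$\omega\in\CC$.

\step{Step 3: Two estimates.} Let $0<a\le b\le1$. The function $h_a$ is obtained from
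the constant $1$ by the spectral multiplier $a(1+\xi)/(a+\xi)$ of $H$. This
multiplier lies in $(0,1]$ and is nondecreasing in $a$. So $F$ is continuous and
nondecreasing, $0<F\le F(1)=1$ on $(0,1]$, and
\begin{equation}\label{eq:gram0}
\ip{h_a,h_b}\le F(a).
\end{equation}
Comparing multipliers, we also have
\[
h_{a,\omega}=\frac ab\,h_b+\frac{b-a\omega}{b\omega}\;a\omega(H+a\omega)^{-1}h_b.
\]
For $\omega\in\CC$, the two fractions are at most $1$ and $2$ in modulus. Lemma
\ref{lem:max} and \eqref{eq:gram0} give the first estimate:
\begin{equation}\label{eq:first}
\Big\lVert\sup_{0<a\le b}|h_{a,\omega}|\Big\rVert_2^2\le CF(b),\qquad\omega\in\CC.
\end{equation}

The second estimate says that the near-orthogonality in \eqref{eq:gram0} survives
when we take absolute values:
\begin{equation}\label{eq:second}
\ip{|h_{a,\omega}|,|h_{b,\omega}|}\le C\sqrt{F(a)F(b)}\,
\Big(\frac{F(a)}{F(b)}\Big)^{1/10},\qquad\omega\in\CC.
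\end{equation}
To prove it, consider the holomorphic $L^1(\pi)$-valued function
\[
\Psi(\omega):=\Big(\frac\omega{1+\omega}\Big)^2h_{a,\omega}\,h_{b,\omega},
\qquad|\arg\omega|\le5\pi/6.
\]
In this sector $|\xi+a\omega|\ge c(\xi+a|\omega|)$ and $|1+\omega|\ge c(1+|\omega|)$,
where $c=\cos(5\pi/12)$. Also $|\omega|(\xi+a)\le(1+|\omega|)(\xi+a|\omega|)$. Hence
\[
\Big|\frac\omega{1+\omega}\cdot\frac{a(1+\xi)}{\xi+a\omega}\Big|
\le c^{-2}\,\frac{a(1+\xi)}{\xi+a},
\]
and for real $\omega>0$ this holds with $c=1$. The same is true for $b$. By the
Cauchy--Schwarz inequality, $\norm{\Psi(\omega)}_{L^1}\le C\sqrt{F(a)F(b)}$ in the
whole sector. For $\omega>0$, the function $\Psi(\omega)$ is nonnegative by
\eqref{eq:pos}. So the spectral theorem gives
\[
\norm{\Psi(\omega)}_{L^1}=(\pi,\Psi(\omega))\le\ip{h_a,h_b}\le F(a).
\]
Apply the three lines theorem in the variable $\log\omega$, on each half of the
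sector. For $|\arg\omega|\le2\pi/3=\frac45\cdot\frac{5\pi}6$, it yields
\[
\norm{\Psi(\omega)}_{L^1}\le C\,F(a)^{1/5}\big(F(a)F(b)\big)^{2/5}.
\]
Since $|1+\omega|\le2|\omega|$ on $\CC$, this proves \eqref{eq:second}.

\step{Step 4: Summation over scales.} For $j\ge0$, let
$J_j:=\{a\in(0,1]\mid2^{-j-1}<F(a)\le2^{-j}\}$. We discard the empty sets. Bound the
square of the supremum in $T_\omega f$ by the sum of the squares of the suprema over
the sets $J_j$. Then \eqref{eq:first} with $b=\max J_j$ gives
\[
\norm{T_\omega f}_2^2\le C\sum_j2^j\sup_{a\in J_j}\ip{|h_{a,\omega}|,f}^2.
\]
Choose any $a_j\in J_j$, and put $e_j:=2^{j/2}|h_{a_j,\omega}|$. By
\eqref{eq:second}, $\ip{e_i,e_j}\le C\,2^{-|i-j|/10}$. This symmetric Gram matrix has
bounded row sums, so its norm on $\ell^2$ is at most $C$. Therefore
$\sum_j\ip{e_j,f}^2\le C\norm f_2^2$. The points $a_j$ were arbitrary, so
$\norm{T_\omega f}_2\le C\norm f_2$. This proves \eqref{eq:M}.

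\step{Step 5: Construction of the weight.} Put $K_0:=2C_0$ and
\[
U:=\sum_{j\ge0}K_0^{-j}\CM^j1,\qquad V:=\int_0^1P^uU\,\md u.
\]
Here we fix a Borel version of $U$ with $1\le U<\infty$ everywhere. By \eqref{eq:M},
$\norm V_2\le\norm U_2\le2$. Since $\CM$ is positively homogeneous and countably
subadditive, $\CM U\le K_0U$. By Fubini's theorem, the inequality
\begin{equation}\label{eq:ae}
\norm{P^t(y,\cdot)-\pi}_U\le K_0\,U(y)\,e^{-t}
\end{equation}
holds for $\md t\otimes\pi$-a.e.\ $(t,y)$. Let $\Theta_0$ consist of the directions
$\theta$ for which \eqref{eq:ae} holds $\md t\otimes m_\theta$-a.e.\ on the ray
$\theta$, and $\int U\,\md m_\theta<\infty$. Then $\mu(\Theta_0)=1$.

It remains to pass to {\it every} $x\in\CI_0$ and {\it every} $t$. Let $x=r\theta$
with $\theta\in\Theta_0$ and $r\ge0$. By (F1) and \eqref{eq:res} with anchor $\oo$, we
have $V(x)\le eR_1U(x)<\infty$. Since $\la_1>0$, Lemma \ref{lem:ren} applies with
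anchor $\oo$. Together with (F1), it shows that $P^u(x,\cdot)\ll m_\theta+\pi$ for all
$u>0$. So for $t\ge1$,
\begin{equation}\label{eq:large}
\norm{P^t(x,\cdot)-\pi}_U\le\int_0^1\!\!\int\norm{P^{t-u}(y,\cdot)-\pi}_U\,
P^u(x,\md y)\,\md u\le K_0\,e^{1-t}\,V(x).
\end{equation}
By \eqref{eq:ae} and $(\pi,U)\le2$, we have $V\le(K_0+2)U$ a.e.\ with respect to
$m_\theta+\pi$. Hence, for $t\ge1$,
\[
\norm{P^t(x,\cdot)-\pi}_V\le eK_0(K_0+2)\,V(x)\,e^{-t}.
\]
For $t\le1$, inequality \eqref{eq:large} gives
\[
P^tV(x)\le V(x)+\int_1^2P^uU(x)\,\md u\le(K_0+3)V(x).
\]
So $\norm{P^t(x,\cdot)-\pi}_V\le e(K_0+5)V(x)e^{-t}$ for $t\le1$. This completes the
proof. \qed

\section{Appendix}

The following lemma is standard in the theory of symmetric semigroups.

\begin{lemma}\label{lem:max}
Let $H\ge0$ be self-adjoint in $L^2(\pi)$, and suppose that $e^{-tH}$ preserves
positivity. There is an absolute constant $C$ such that, for all $f\in L^2(\pi)$ and
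$\omega\ne0$ with $|\arg\omega|\le2\pi/3$,
\[
\Big\lVert\sup_{t\ge0}|e^{-tH}f|\Big\rVert_2
+\Big\lVert\sup_{a>0}|a\omega(H+a\omega)^{-1}f|\Big\rVert_2\le C\norm f_2.
\]
\end{lemma}

\begin{proof}
Stein's maximal theorem \cite{Ste} states that
$\norm{\sup_n|T^nf|}_2\le C\norm f_2$ for every self-adjoint, positivity preserving
contraction $T$ of $L^2$. Apply it to $T=\exp(-2^{-j}H)$ and let $j\to\infty$. By
strong continuity, this bounds the first term.

For the second term, we may assume $|\omega|=1$. The function
$\varphi(\xi):=\omega/(\xi+\omega)-e^{-\xi}$ satisfies
$|\varphi(\xi)|+|\xi\varphi'(\xi)|\le C\min(\xi,1/\xi)$ for $\xi\ge0$. Put
$Y(u):=\varphi(e^uH)f$. By the spectral theorem,
\[
\int_\BR\big(\norm{Y(u)}_2^2+\norm{Y'(u)}_2^2\big)\,\md u\le C\norm f_2^2.
\]
Moreover, $\sup_u|Y(u)|^2\le\int_\BR(|Y|^2+|Y'|^2)\,\md u$ a.e. So
$\norm{\sup_u|Y(u)|}_2\le C\norm f_2$. Since
$a\omega(H+a\omega)^{-1}f=Y(-\log a)+e^{-H/a}f$, the lemma follows.
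\end{proof}

\end{document}
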